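\documentclass[reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\title{Invariant hyperbolic plane curves via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider hyperbolic plane curves of degree $n$ with the rotational symmetry of a regular $n$-gon. Lentzos and Pasley showed that each such curve has a determinantal representation given by a cyclic weighted shift matrix, with real weights if the symmetry is dihedral. We give a short proof of their theorem from two partial fraction expansions and the Gram--Schmidt process, adapting a method of Boley and Golub for periodic Jacobi matrices. The proof uses no algebraic geometry and applies directly to singular curves.
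\end{abstract}

\section{Introduction}\label{intro}

Let $\R[t,x,y]_n$ denote the space of real ternary forms of degree $n$. If $M_1$ and $M_2$ are Hermitian $n\times n$ matrices, then $\det(tI+xM_1+yM_2)$ belongs to this space and has only real roots in $t$ for real $x$ and $y$. This property has a name.

\begin{definition}
A form $f\in\R[t,x,y]_n$ is \emph{hyperbolic with respect to $(1,0,0)$} if $f(1,0,0)\neq0$ and $f(t,x,y)\in\R[t]$ has only real roots for each $(x,y)\in\R^2$.
\end{definition}

Conversely, every hyperbolic form with $f(1,0,0)=1$ is such a determinant. Helton and Vinnikov \cite{HV} obtained real symmetric $M_1$ and $M_2$, as Lax had conjectured. Plaumann and Vinzant \cite{PV} later found a more elementary route to Hermitian ones, based on a construction of Dixon \cite{Dixon}. We are concerned with representations that also display the symmetry of $f$.

\begin{definition}
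For $A\in\C^{n\times n}$, put $\Re(A)=\frac{A+A^*}{2}$, $\Im(A)=\frac{A-A^*}{2i}$ and
\[ f_A(t,x,y)=\det\big(tI+x\Re(A)+y\Im(A)\big). \]
\end{definition}

\begin{definition}
The \emph{cyclic weighted shift matrix} $S(a_1,\dots,a_n)\in\C^{n\times n}$ has $a_j$ in position $(j,j+1)$ for $j<n$, has $a_n$ in position $(n,1)$, and is zero elsewhere.
\end{definition}

Let the cyclic group $C_n$ be generated by the rotation of the $(x,y)$-plane through $2\pi/n$, and let the dihedral group $D_n$ be generated by this rotation and the reflection $y\mapsto-y$. The form $f_A$ determines the numerical range of $A$ \cite{Kip}. In that setting, Chien and Nakazato \cite{CN13,CN15} studied the invariance of $f_A$ under these groups when $A$ is a cyclic weighted shift, and asked whether every invariant hyperbolic form arises this way. Lentzos and Pasley proved that it does.

\begin{theorem}[Lentzos and Pasley \cite{LP}]\label{main}
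Suppose that $f\in\R[t,x,y]_n$ satisfies $f(1,0,0)=1$ and is hyperbolic with respect to $(1,0,0)$.
\begin{itemize}
\item[a.] If $f$ is $C_n$-invariant, then $f=f_A$ for a cyclic weighted shift matrix $A\in\C^{n\times n}$.
\item[b.] If $f$ is $D_n$-invariant, then $f=f_B$ for a cyclic weighted shift matrix $B\in\R^{n\times n}$.
\end{itemize}
\end{theorem}

The proof in \cite{LP} is an equivariant version of Dixon's construction. It sorts the common zeros of $f$ and $\partial f/\partial t$ into orbits, builds the adjugate of the desired matrix from dimension counts and Max Noether's theorem, and reaches singular curves by a limit. Pasley Simon and Vinzant \cite{PSV} extended this method to degrees divisible by $n$. Here we instead write $f$, on the unit circle, as the determinant of a diagonal matrix with one added row and column. A single orthogonal change of basis then reveals the weights.

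The closest earlier work on the method concerns the inverse eigenvalue problem for periodic Jacobi matrices; see Ferguson \cite{Fer}, Boley and Golub \cite{BG84,BG87}, and, for complex entries, Bebiano and Tyaglov \cite{BT}. In particular, reading two border vectors from residues, forming their sum and difference, and applying the Lanczos process is the method of Boley and Golub. The reduction of $f$ to two univariate polynomials, the use of $\partial f/\partial t$ as a principal minor, and the moving of phases by a diagonal unitary matrix all appear in \cite{LP}. What we add is the link between the two problems, and the observation that the derivative together with nonnegative square roots solves the inverse problem with a \emph{zero diagonal} and with no solvability conditions left to check. None of the cited results is used in the proof.

In Section \ref{circle} we restrict $f$ to the unit circle, and in Section \ref{prereq} we prove two short lemmas. Section \ref{noncircular} proves Theorem \ref{main}(a) except for forms invariant under all rotations, which are treated in Section \ref{circular}. We deduce Theorem \ref{main}(b) and work an example in Section \ref{dihedral}, and end with a summary.

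\section{Invariant Forms on the Unit Circle}\label{circle}

Fix a $C_n$-invariant $f$ as in Theorem \ref{main}. If $n=1$, then $f=t+ax+by=f_{S(a+ib)}$, and $b=0$ in the dihedral case. So we assume $n\geq2$.

Put $u=x+iy$ and $v=x-iy$. The rotation multiplies $t^{n-j-k}u^jv^k$ by $e^{2\pi i(j-k)/n}$, so $f$ is a combination of $u^n$, $v^n$ and the monomials $t^{n-2j}(uv)^j$. Since $f$ is real, this gives
\begin{equation}\label{normal}
f(t,\cos\theta,\sin\theta)=p(t)+c\cos(\alpha-n\theta),
\end{equation}
where $c,\alpha\in\R$ and $p\in\R[t]$ is monic of degree $n$ with $p(-t)=(-1)^np(t)$. We allow $c$ to have either sign. By hyperbolicity, $p+c$ and $p-c$ have only real roots.

\begin{lemma}\label{phase}
Suppose that $b_1,\dots,b_n\in\R$ satisfy
\begin{equation}\label{goal}
\det\big(tI+\Re S(b_1,\dots,b_{n-1},e^{i\phi}b_n)\big)=p(t)+c\cos\phi\qquad\text{for all }\phi\in\R.
\end{equation}
Then $f=f_A$ for $A=S(b_1,\dots,b_{n-1},e^{i\alpha}b_n)$.
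\end{lemma}

\begin{proof}
We have $f_A(t,\cos\theta,\sin\theta)=\det(tI+\Re(e^{-i\theta}A))$. For $U=\diag(e^{i\theta},e^{2i\theta},\dots,e^{ni\theta})$,
\[ U^*(e^{-i\theta}A)U=S\big(b_1,\dots,b_{n-1},e^{i(\alpha-n\theta)}b_n\big). \]
By \eqref{normal} and \eqref{goal}, the forms $f$ and $f_A$ agree when $x^2+y^2=1$. By homogeneity they are equal.
\end{proof}

\section{Prerequisites}\label{prereq}

The first lemma turns real roots into a real vector. Repeated roots are allowed.

\begin{lemma}\label{fractions}
Let $h\in\R[t]$ be monic of degree $n\geq2$, with only real roots and no term in $t^{n-1}$. Let $-d_1,\dots,-d_m$ be the distinct roots of $q=h'/n$, which are real by Rolle's theorem. Then there is a unique $z\in\R^m_{\geq0}$ with
\[ \frac{h(t)}{q(t)}=t-\sum_{j=1}^m\frac{z_j^2}{t+d_j}. \]
\end{lemma}

\begin{proof}
Write $h=\prod_{k=1}^n(t-\lambda_k)$, so that
\[ \frac qh=\frac1n\sum_{k=1}^n\frac1{t-\lambda_k},\qquad \Big(\frac qh\Big)'=-\frac1n\sum_{k=1}^n\frac1{(t-\lambda_k)^2}. \]
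The rational function $q/h$ thus has negative derivative at each of its zeros. So every pole of $h/q$ is simple and has negative residue. Since $\deg(h-tq)\leq n-2$, the polynomial part of $h/q$ is $t$. The stated formula is therefore the partial fraction expansion of $h/q$, which is unique.
\end{proof}

The second lemma is the Lanczos process, with conditions that fix the last basis vector and make the diagonal vanish.

\begin{lemma}\label{basis}
Let $D\in\R^{m\times m}$ be symmetric and let $\xi,\eta\in\R^m$ satisfy
\begin{itemize}
\item[(i)] $\eta^TD^k\xi=0$ for $0\leq k<m-1$, and $\eta^TD^{m-1}\xi\neq0$;
\item[(ii)] $\xi^TD^k\xi=0$ for all odd $k\geq1$.
\end{itemize}
Then the Gram--Schmidt process turns $\xi,D\xi,\dots,D^{m-1}\xi$ into an orthonormal basis $e_1,\dots,e_m$ of $\R^m$. In this basis $D$ is tridiagonal with zero diagonal, $\xi\in\R e_1$, and $\eta\in\R e_m$.
\end{lemma}

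\begin{proof}
If $\sum_{k=0}^{\ell}\gamma_kD^k\xi=0$ with $\ell\leq m-1$, then multiplying by $\eta^TD^{m-1-\ell}$ and using (i) gives $\gamma_\ell=0$. So the $m$ vectors are independent, and we obtain an orthonormal basis with
\[ \spn(e_1,\dots,e_k)=\spn(\xi,D\xi,\dots,D^{k-1}\xi)\qquad(1\leq k\leq m). \]
Hence $\xi\in\R e_1$, and $\eta\in\R e_m$ by (i). Also $e_j^TDe_k=0$ for $j>k+1$, so $D$ is tridiagonal by symmetry.

By (ii), the subspaces $\spn(\xi,D^2\xi,\dots)$ and $\spn(D\xi,D^3\xi,\dots)$ are orthogonal. The Gram--Schmidt process therefore never mixes them, and each $e_k$ lies in one of the two. Then $De_k$ lies in the other, so $e_k^TDe_k=0$.
\end{proof}

\section{The Non-Circular Case}\label{noncircular}

Suppose that $c\neq0$. We first list the steps that produce the weights and then verify them.

\begin{construction}\label{construction}
Let $q=p'/n$.
\begin{enumerate}
\item Let $d_1<\dots<d_m$ be the negatives of the distinct roots of $q$. Put $D=\diag(d_1,\dots,d_m)$ and $R=(tI+D)^{-1}$.
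\item Apply Lemma \ref{fractions} to $p+c$ and $p-c$, which both have derivative $nq$, to get $z_+,z_-\in\R^m_{\geq0}$ with
\begin{equation}\label{two}
\frac{p\pm c}{q}=t-z_\pm^TRz_\pm.
\end{equation}
\item Put $\xi=\frac12(z_++z_-)$ and $\eta=\frac12(z_+-z_-)$. Orthonormalize $\xi,D\xi,\dots,D^{m-1}\xi$ to get $e_1,\dots,e_m$.
\item Set $(b_1,\dots,b_{m+1})=2\,\big(\xi^Te_1,\ e_1^TDe_2,\ \dots,\ e_{m-1}^TDe_m,\ e_m^T\eta\big)$.
\end{enumerate}
\end{construction}

\begin{proof}[Proof of Theorem \ref{main}(a) (Non-circular case)]
Substitute $z_\pm=\xi\pm\eta$ in \eqref{two}. Adding and subtracting the two equations gives
\begin{equation}\label{sumdiff}
\frac pq=t-\xi^TR\xi-\eta^TR\eta,\qquad \frac cq=-2\,\eta^TR\xi.
\end{equation}
The second identity shows that $c/q$ has only simple poles. Thus $m=n-1$ and $q=\det(tI+D)$. Taking a Schur complement and using \eqref{sumdiff}, we find for every $\phi\in\R$ that
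\begin{equation}\label{border}
\det\begin{pmatrix} t&(\xi+e^{i\phi}\eta)^*\\ \xi+e^{i\phi}\eta&tI+D\end{pmatrix}
=q\cdot\big(t-\xi^TR\xi-\eta^TR\eta-2\cos\phi\;\eta^TR\xi\big)=p+c\cos\phi.
\end{equation}

Next we check the hypotheses of Lemma \ref{basis}. For large $t$ we have $R=\sum_{k\geq0}(-D)^kt^{-k-1}$ and $c/q=ct^{-m}+O(t^{-m-1})$. Comparing coefficients in the second identity of \eqref{sumdiff} gives (i).

For (ii), note that $q(-t)=(-1)^{n-1}q(t)$, so $d_{n-j}=-d_j$. Apply the operation $g(t)\mapsto-g(-t)$ to \eqref{two}. On the left it replaces $c$ by $(-1)^nc$, and on the right it reverses the order of the coordinates of $z_\pm$. By the uniqueness in Lemma \ref{fractions}, this reversal fixes $z_+$ and $z_-$ if $n$ is even and exchanges them if $n$ is odd. In both cases $\xi_{n-j}=\xi_j$. So $\xi^TD^k\xi=\sum_j\xi_j^2d_j^k=0$ for odd $k$.

Now keep the first coordinate in \eqref{border}, and write the other $n-1$ in the basis of Lemma \ref{basis}. Then $\xi$ becomes $(b_1/2,0,\dots,0)^T$, $\eta$ becomes $(0,\dots,0,b_n/2)^T$, and $D$ becomes symmetric tridiagonal with zero diagonal and superdiagonal $b_2/2,\dots,b_{n-1}/2$. That is, the matrix in \eqref{border} becomes
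\[ tI+\Re S(b_1,\dots,b_{n-1},e^{i\phi}b_n). \]
So the real numbers $b_j$ satisfy \eqref{goal}, and Lemma \ref{phase} finishes the proof.
\end{proof}

\section{The Circular Case}\label{circular}

When $c=0$, the weights can be read from the roots of $p$.

\begin{proof}[Proof of Theorem \ref{main}(a) (Circular case)]
Let $r=\lfloor n/2\rfloor$. Since $p$ has only real roots and $p(-t)=(-1)^np(t)$, we can write $p=t^{n-2r}\prod_{j=1}^r(t^2-\lambda_j^2)$ with $\lambda_j\in\R$. Put $b_{2j-1}=2\lambda_j$ for $1\leq j\leq r$, and let the other weights, including $b_n$, be zero. The matrix in \eqref{goal} is then block diagonal, with blocks $\left(\begin{smallmatrix}t&\lambda_j\\ \lambda_j&t\end{smallmatrix}\right)$ and one further block $(t)$ if $n$ is odd. Its determinant is $p$, so Lemma \ref{phase} applies.
\end{proof}

\section{Dihedral Symmetry}\label{dihedral}

In both cases the $b_j$ are real, so only the phase $\alpha$ remains to be considered.

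\begin{proof}[Proof of Theorem \ref{main}(b)]
If $f$ is $D_n$-invariant, then \eqref{normal} is even in $\theta$, so its last term is a real multiple of $\cos(n\theta)$. We may therefore choose $\alpha=0$ in \eqref{normal}. The proof of part (a) then gives $f=f_B$ with $B=S(b_1,\dots,b_n)\in\R^{n\times n}$.
\end{proof}

\begin{example}[A singular quartic]
The form $f=t^4-26t^2uv+72(uv)^2-36(u^4+v^4)$ is taken from \cite[Section 6]{LP}. Here $p=t^4-26t^2+72$, $c=-72$ and $\alpha=0$. Thus $q=t^3-13t$ and $D=\sqrt{13}\,\diag(-1,0,1)$. The residues of $(p\pm c)/q$ give
\begin{align*}
z_+&=\tfrac1{\sqrt{26}}(13,0,13)^T, & z_-&=\tfrac1{\sqrt{26}}(5,12\sqrt2,5)^T,\\
\xi&=\tfrac1{\sqrt{26}}(9,6\sqrt2,9)^T, & \eta&=\tfrac1{\sqrt{26}}(4,-6\sqrt2,4)^T.
\end{align*}
The Gram--Schmidt process yields
\[ e_1=\tfrac1{\sqrt{26}}(3,2\sqrt2,3)^T,\qquad e_2=\tfrac1{\sqrt2}(-1,0,1)^T,\qquad e_3=\tfrac1{\sqrt{26}}(2,-3\sqrt2,2)^T. \]
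We have $\xi=3e_1$, $De_1=3e_2$, $De_3=2e_2$ and $\eta=2e_3$. Hence $f=f_B$ for $B=S(6,6,4,4)$, a cyclic relabeling of the matrix $S(4,4,6,6)$ found in \cite{LP}.
\end{example}

\section{Conclusion}

On the unit circle, a $C_n$-invariant hyperbolic form of degree $n$ is governed by two real-rooted polynomials $p\pm c$ with the same derivative. Dividing them by that derivative gives a bordered diagonal representation, and the Gram--Schmidt process converts it to a cyclic weighted shift. Smooth and singular curves are treated alike, and the real statement needs no further construction. Lentzos and Pasley point to the intersection of $f$ with $\partial f/\partial t$ as the hard step in computing their representation, and ask for an algorithm \cite[Section 7]{LP}. Construction \ref{construction} requires only the real roots of $p'$, arithmetic operations, and square roots of nonnegative numbers.

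\end{document}
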